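# Ancient Ricci flows asymptotic to a flat cone have zero mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that one tangent flow at $-\infty$ of an ancient Ricci flow is a flat cone $\mathbb R^n/\Gamma$ with an isolated singularity, or that one time slice has an end asymptotic to this cone, with no rate. We prove that the tangent flow is unique, that every time slice is ALE of every order less than $n/2$, and that its ADM mass is zero. This answers a question of Lopez and Ozuch and removes the decay hypothesis from their classification of spin ancient flows. It also shows that such a flow is Ricci-flat whenever it is Kähler.

## 1. Introduction

An *ancient flow* will mean a Ricci flow $(M^n,g(t))_{t\le0}$, $n\ge3$, on a connected manifold, with complete time slices and bounded curvature on compact time intervals. It is *noncollapsed* if its pointed Nash entropy is bounded below. In that case it has tangent flows at $-\infty$ in the sense of Bamler [Ba3].

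Let $\Gamma\subset O(n)$ be a finite group acting freely on $S^{n-1}$. We write $\mathcal C=\mathbb R^n/\Gamma$ both for the cone with its flat metric $g_e$ and for the Gaussian shrinking soliton on it. For a metric $g_e+h$ on an end of $\mathcal C$, put
$$m(r)=\int_{|x|=r}(\operatorname{div}h-d\operatorname{tr}h)(\partial_r)\,dA,$$
with all operations Euclidean. The *mass* is $\lim_{r\to\infty}m(r)$. A spin structure on a manifold with such an end is *compatible* if on the end it comes from a lift $\Gamma\to\mathrm{Spin}(n)$ that fixes a nonzero spinor.

**Previous results.** Lopez and Ozuch [LO] proved that an ancient flow with a compatible spin structure has a parallel spinor, provided its time slices are ALE of order greater than $\max(\frac n3,\frac{n-2}2)$. Their proof also uses that the tangent flow at $-\infty$ is $\mathcal C$. They ask [LO, §5.2] whether every ancient flow with this tangent flow is ALE of order greater than $\frac{n-2}2$. To my knowledge, theirs is the best result for general ancient flows.

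Four-dimensional steady soliton singularity models with tangent flow $\mathcal C$ are Ricci-flat by [BCDMZ]. Uniqueness of tangent flows is known for several classes of smooth shrinkers; see [CMZ2, Li, LYZ] and the references there. Those results do not cover the singular model $\mathcal C$.

**New results.** The first theorem assumes no decay rate, no spin structure and no further condition on $\Gamma$.

**Theorem 1.** *Let $(M^n,g(t))$ be an ancient flow satisfying one of the following conditions.*

*(a) It is noncollapsed, and one of its tangent flows at $-\infty$ is $\mathcal C$.*

*(b) For one time $t_0$, some end of $M$ has a chart $\{|x|\ge r_0\}\subset\mathcal C$ in which $|g(t_0)-g_e|+|x|^2|\mathrm{Rm}_{g(t_0)}|\to0$ as $|x|\to\infty$.*

*Then the flow is noncollapsed, $\mathcal C$ is its only tangent flow at $-\infty$, and $M$ has exactly one end. For each $t\le0$ this end has a chart in which, for every $\beta<n$,*
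$$|\partial^j(g(t)-g_e)|=O(|x|^{-\beta/2-j})\quad(0\le j\le10),\qquad R_{g(t)}=O(|x|^{-2-\beta}).$$
*The mass of every $g(t)$ is zero.*

In particular, (a) and (b) are equivalent, and the question of Lopez and Ozuch has a positive answer.

**Theorem 2.** *Let an ancient flow satisfy (a) or (b).*

1. *If $M$ has a compatible spin structure, the flow is static and has a nonzero parallel spinor. For $n=4$ it is a hyperkähler ALE metric.*
2. *If it is a Kähler–Ricci flow, it is static and Ricci-flat.*
3. *In general, either it is static and Ricci-flat, or every $g(t)$ is conformal to a scalar-flat ALE metric of negative mass.*

I do not claim that the order $n/2$ is optimal, or that every flow in Theorem 1 is static.

**Method.** At large scales the flow consists of an almost flat neck around a small core, whose geometry we never control. We study the core through solutions of $(\partial_t-\Delta)u=-n$ with $u\approx|x|^2/2$. In a blow-up limit, $|\nabla^2u-g|^2$ concentrates to a measure on the time axis. An exact integral identity and the sharp logarithmic Sobolev inequality show that this measure is nondecreasing in time. So the core cannot grow backwards in time, and decay follows.

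The idea of testing the sharp logarithmic Sobolev inequality on wide Gaussians comes from [LO]. The function $u$ is a parabolic analogue of the function used by Biquard and Hein [BH] to study renormalized volume; compare also the almost radial functions of [Ba3].

## 2. Background and reductions

Write $\Box=\partial_t-\Delta$, let $K$ be the heat kernel, and let $d\nu_{y,t;t'}=K(y,t;\cdot,t')\,dV_{t'}$. Fix $p\in M$. Let $g^r(t)=r^{-2}g(r^2t)$, equipped with the conjugate heat kernel based at $(p,0)$. Put
$$A(a,b)=\{a<|x|<b\}\subset\mathcal C,\qquad \mathcal C^*=A(0,\infty),\qquad q=\tfrac12|x|^2 .$$

We use the following known results. Bamler's theory applies to our flows by [Ba4, Appendix A].

**(B1)** We have $R\ge0$ [Ch]. Recall that $\Box R=2|\mathrm{Ric}|^2$ and $\partial_tdV=-R\,dV$.

**(B2)** For a noncollapsed flow, $r\mapsto g^r$ is a continuous precompact curve in the $\mathbb F$-topology. Its limit set $\mathcal T$ as $r\to\infty$, the set of tangent flows, is therefore connected. It does not depend on the base point in space-time.

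Each $X\in\mathcal T$ is a metric soliton, so it is invariant under parabolic rescaling. Its entropy is the limit of the Nash entropy of the flow. The regular part of each time slice is connected and dense, and the metrics and conjugate heat kernels converge smoothly there. If $R$ vanishes at a regular point, then $X$ is a static Ricci-flat metric cone. See [Ba2] and [Ba3, Theorems 2.4, 2.5, 2.10, 2.18, 2.40].

**(B3)** Suppose $g^{r_i}\to X$. Consider balls of fixed radius, at a fixed negative time, that have uniformly bounded curvature on a parabolic neighbourhood and conjugate heat measure bounded below. Their centres subconverge to a regular point of $X$ [Ba4, §2].

**(B4)** Suppose (a) holds. Then $\pi_1(M)$ is finite [Ba4]. Perelman's $\mu$-functional satisfies $\mu(g(t),\tau)\ge-\log|\Gamma|$ for all $t,\tau$, and
$$\|\phi\|_{2n/(n-2)}^2\le C\int(|\nabla\phi|^2+R\phi^2)\,dV$$
for compactly supported $\phi$ [CMZ1]. Moreover, by [Ba1, HN],
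$$K(y,t;\cdot,t')\le C(t-t')^{-n/2},\qquad \operatorname{Var}_{\nu_{y,t;t'}}\phi\le2(t-t')\int|\nabla\phi|^2\,d\nu_{y,t;t'} .$$

**(B5)** Pseudolocality holds in both time directions ([Pe, Theorem 10.3], [Ba3, Theorem 2.47]). If $|\mathrm{Rm}|\le r^{-2}$ on a ball of radius $r$ with almost Euclidean volume, then $|\mathrm{Rm}|\le Cr^{-2}$ near its centre for a time $cr^2$ before and after.

**Lemma 2.1.** *Let $X\in\mathcal T$. Suppose the regular part of a time slice contains an open set isometric to $\mathcal C^*$, or that $\Gamma\ne1$ and it contains one isometric to $A(\frac12,2)$. Then $X=\mathcal C$.*

*Proof.* By (B2), $X$ is a static cone. Half the squared distance to its vertex is a function $w$ with $\nabla^2w=g$ and $|\nabla w|^2=2w$ on the regular part. On the given open set, $w$ lifts to $|x-x_0|^2/2$, where $x_0$ is fixed by $\Gamma$. Thus $x_0=0$ if $\Gamma\neq1$.

In either case some level set of $w$ shows that the regular part of the link has a compact component isometric to $S^{n-1}/\Gamma$. That regular part is connected and dense, so this component is the whole link. ∎

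**Lemma 2.2.** *Condition (b) implies (a).*

*Proof.* By (B2) we may take $t_0=0$. We have $\operatorname{Vol}B_0(p,r)\ge cr^n$, so the flow is noncollapsed by [Ba1, Theorem 8.1]. Let $g^{r_i}\to X$.

By (B5) and Shi's estimates, the rescaled ends subconverge to a Ricci flow on $\{x\in\mathcal C^*,\ -c|x|^2<t\le0\}$ whose final slice is $(\mathcal C^*,g_e)$. By (B1) and the strong maximum principle, this flow is Ricci-flat. Hence it is static and flat.

Let $B$ be a small ball around a point $y$ of a fixed rescaled annulus, and fix $t<0$ close to $0$. Local bounded geometry gives a positive lower bound for $\nu_{y,0;t}(B)$. The rescaled distance from $p$ to $y$ is bounded, so the gradient estimate [Ba1, Theorem 4.1] gives a positive lower bound for $\nu_{p,0;t}(B)$.

By (B3), each annulus therefore converges into the regular part of $X$ at negative times close to $0$. So $X$ is static by (B2). Exhausting $\mathcal C^*$ by annuli, we find a copy of $\mathcal C^*$ in its regular part. Now apply Lemma 2.1. ∎

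From now on we assume (a). If $\Gamma=1$, the Nash entropy vanishes identically and the flow is Euclidean, so both theorems hold. **We assume $\Gamma\ne1$.**

## 3. Necks

Call a scale $r$ *$\varepsilon$-flat* if there is an embedding $\varphi_r:A(\varepsilon,\varepsilon^{-1})\to M$ with two properties:

- $\varphi_r^*g^r(t)$ is $\varepsilon$-close to $g_e$ in $C^{\lfloor1/\varepsilon\rfloor}$ for $-\varepsilon^{-1}\le t\le0$;
- the pulled-back conjugate heat kernel of $g^r$ is $\varepsilon$-close to $|\Gamma|(4\pi|t|)^{-n/2}e^{-|x|^2/4|t|}$ for $-\varepsilon^{-1}\le t\le-\varepsilon$.

If $g^{r_i}\to\mathcal C$, then $r_i$ is $\varepsilon_i$-flat with $\varepsilon_i\to0$. Indeed, (B2) gives smooth convergence for $t<0$, and forward pseudolocality extends it to $t=0$.

Given a chart $\Phi$ from an annulus of $\mathcal C$ into $M$, put $h=\Phi^*g(t)-g_e$ and
$$\delta(r)=r^2\sup_{|x|=r,\ -r^2\le t\le0}|\mathrm{Rm}|(\Phi(x),t),\qquad \delta^*(r)=\sup_{r/100\le r'\le100r}\delta(r').$$

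**Lemma 3.1.** *There is $\varepsilon_0(n,\Gamma)>0$ with the following property. Suppose all scales in $[10^{-3}a,10^3b]$ are $\varepsilon_0$-flat, where $b\le\infty$. Then there is an embedding $\Phi:A(a/200,200b)\to M$ such that, for $r\in[a,b]$, we have $\Phi(A(r/2,2r))\subset\varphi_r(A(\frac14,4))$ and*
$$\sum_{j\le10}r^j|\partial^jh|\le C\delta^*(r)\quad\text{on }A(r/2,2r)\times[-r^2/100,0].\tag{1}$$

*Proof.* *Overlaps.* Suppose $r'/r$ is bounded above and below. Large fixed annuli in the two charts each carry more than half of the conjugate heat measure at time $-r^2$, so they meet. The Gaussian determines the radius, so the two radial functions nearly agree where both are defined. By connectedness, corresponding annuli nearly coincide.

If $r'/r$ is large, the images of $A(\frac18,8)$ under $\varphi_r$ and $\varphi_{r'}$ are disjoint. Indeed, each point of the first lies on a loop of length at most $Cr$ with holonomy far from the identity, while each point of the second is the centre of an almost Euclidean ball of radius $cr'$.

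*One scale.* Rescale so that $r=1$, and work with $g(0)$ on the annulus lifted to $\mathbb R^n$. Let $D$ be the supremum of $\sum_{l\le20}|\nabla^l\mathrm{Rm}|$ on $A(\frac1{10},10)$. Cover $A(\frac18,8)$ by a fixed finite family of small balls with simply connected nerve.

On each ball, normal coordinates are isometric up to $O(D)$, with derivatives. On overlaps they differ by Euclidean motions up to $O(D)$. These motions satisfy the cocycle condition up to $O(D)$. Since the nerve is simply connected, we may compose with motions so that all the coordinates agree up to $O(D)$. A partition of unity gives a map $F$, close to the identity, with $F^*g_e-g=O(D)$ and hence $\nabla^2F=O(D)$.

Replace $F$ by $|\Gamma|^{-1}\sum_\gamma\gamma^{-1}F\gamma$. The new map is equivariant and still satisfies $\nabla^2F=O(D)$. The matrix $\langle\nabla F^a,\nabla F^b\rangle$ is within $O(D)$ of its average $Q$, which commutes with $\Gamma$. So $Q^{-1/2}F$ descends to a chart in $\mathcal C$ that is isometric up to $O(D)$.

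*Gluing.* Do this at dyadic scales. Each transition map is almost isometric, with error bounded by the two values of $D$. Its lift is equally close to a Euclidean motion. Averaging over $\Gamma$ and taking the orthogonal part shows that the transition map is equally close to an isometry of $\mathcal C$. Compose the charts successively with these isometries and interpolate. By the discussion of overlaps, the result is an embedding.

Finally, interior estimates for $\Box\mathrm{Rm}=\mathrm{Rm}*\mathrm{Rm}$, viewed as a linear system, bound the scale-invariant derivatives of curvature by $C\delta^*(r)$. This gives (1) at $t=0$. Integrating $\partial_th=-2\mathrm{Ric}$ gives it at the other times. ∎

A *neck sequence* is a sequence of parabolic rescalings of our flow, with charts as in Lemma 3.1 for intervals $[a_i,b_i]$. We require that $a_i\to0$, that $b_i\to\infty$, and that all scales in $[10^{-3}a_i,10^3b_i]$ are $\varepsilon_i$-flat with $\varepsilon_i\to0$. Neck sequences exist by (a) and the scale invariance of $\mathcal C$. Along any of them, $h\to0$ in $C^{10}_{\rm loc}(\mathcal C^*\times(-\infty,0])$.

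We usually suppress $i$. Limits and the symbols $o,O$ refer to $i\to\infty$. Statements about fixed radii and bounded time intervals are meant for large $i$.

The hypersurface $\{|x|=s\}$ is compact and two-sided, so it separates $M$ because $\pi_1(M)$ is finite. Let $\Omega_s$ be the closed side containing the smaller spheres.

**Lemma 3.2.** *Along a neck sequence, $\Omega_s$ is compact and $\operatorname{Vol}_t\Omega_s\le Cs^n$. The constant $C$ is independent of $s$ and $t$.*

*Proof.* Put $\nu_y=\nu_{y,t;t-s^2}$. For small $\theta>0$, let $\chi$ be a cutoff equal to $1$ on $\Omega_{\theta s}$ and to $0$ outside $\Omega_{2\theta s}$. Let $v(y)=\int\chi\,d\nu_y$. By (B4),
$$v(1-v)=\int\chi(1-\chi)\,d\nu_y+\operatorname{Var}_{\nu_y}\chi\le C\theta^{n-2}\quad\text{on all of }M.$$
If $y\in\{|x|=s\}$, comparison with the Dirichlet heat kernel of $A(s/2,2s)$ gives $v(y)\le1-c$, with $c$ independent of $\theta$. Fix $\theta$ small. Since $M$ is connected, $v\le\frac14$ everywhere.

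If $\Omega_s$ were noncompact, bounded curvature on $[t-s^2,t]$ would give $v(y)\to1$ as $y\to\infty$ in $\Omega_s$. So $\Omega_s$ is compact.

A cutoff $\chi_1$ between $\Omega_{\Lambda s}$ and $\Omega_{2\Lambda s}$ satisfies $|\Box\chi_1|\le C(\Lambda s)^{-2}$. For a fixed large $\Lambda$ we therefore have $\int\chi_1\,d\nu_y\ge\frac34$ for $y\in\Omega_s$. Hence $\nu_y(A(\theta s,2\Lambda s))\ge\frac12$ for these $y$. Integrate over $y\in\Omega_s$. Since $R\ge0$, we have $\int_MK(y,t;\cdot,t-s^2)\,dV_t(y)\le1$, and so
$$\operatorname{Vol}_t\Omega_s\le2\operatorname{Vol}_{t-s^2}A(\theta s,2\Lambda s)\le Cs^n.\qquad∎$$

If $n=3$, then $S^2/\Gamma=\mathbb{RP}^2$, which bounds no compact manifold. **So we may assume $n\ge4$.**

The Sobolev inequality and Lemma 3.2 give
$$\int_{\Omega_s}\phi^2\le Cs^2\int_{\Omega_{2s}}(|\nabla\phi|^2+R\phi^2)+C\int_{A(s,2s)}\phi^2.\tag{2}$$
For $\phi\ge0$ with $\Box\phi\le0$, Moser iteration gives
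$$\sup_{\Omega_s\times[t-s^2,t]}\phi^2\le Cs^{-n-2}\int_{t-4s^2}^t\int_{\Omega_{2s}}\phi^2.\tag{3}$$
In the iteration, $\partial_tdV=-R\,dV$ supplies the scalar curvature term of the Sobolev inequality.

Put $P_L=\Omega_L\times[-L^2,0]$ and $P_L^*=A(0,L)\times(-L^2,0]$. Call $v$ *caloric* if $\Box v=0$. Then
$$\Box v^2=-2|\nabla v|^2,\qquad \Box|\nabla v|^2=-2|\nabla^2v|^2,\qquad \Box|\nabla v|\le0 .$$
Integrating against cutoffs and using $R\ge0$ gives, for $L'<L$,
$$\|\nabla v\|_{L^2(P_{L'})}\le C\|v\|_{L^2(P_L)},\qquad\|\nabla^2v\|_{L^2(P_{L'})}\le C\|\nabla v\|_{L^2(P_L)}.\tag{4}$$

**Lemma 3.3.** *Consider a neck sequence. Let $L'<L$ and let $s>0$ be small.*

1. *If $v$ is caloric and uniformly bounded on $P_L$, then $\nabla v$ is uniformly bounded on $P_{L'}$, and $\limsup\int_{-L'^2}^0\int_{\Omega_s}|\nabla^2v|^2\le Cs^{n-2}$.*
2. *Let $\bar v$ be a $\Gamma$-invariant Euclidean caloric function, smooth on $\bar B_L\times[-L^2,0]$. There are caloric functions $v$ on $P_L$ with $\sup|v|\le\sup|\bar v|$ and $v\to\bar v$ in $C^3_{\rm loc}(P_L^*)$.*
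3. *If $\Box u=-n$, $u$ is uniformly bounded on $P_L$, and $u\to q$ in $C^1_{\rm loc}(P_L^*)$, then $\limsup\sup_{\Omega_s\times[-L'^2,0]}(|u|+|\nabla u|^2)\le Cs^2$.*

*Proof.* 1. The gradient bound follows from (4), (3) and interior estimates in the chart. For the Hessian, integrate $\Box|\nabla v|^2=-2|\nabla^2v|^2$ against a squared cutoff supported in $\Omega_{2s}$, and use Lemma 3.2.

2. Solve the Dirichlet problem with lateral data $\bar v$. As initial data take $\bar v$ cut off to zero on $\Omega_{s_i}$, where $s_i\to0$ slowly. The maximum principle gives the bound. Any limit is a bounded caloric function on $P_L^*$ with the boundary values of $\bar v$ away from $x=0$. The barriers $\pm\epsilon|x|^{2-n}$ show that it equals $\bar v$.

3. Apply (3), at time $t_1$, to $|\nabla u|$ and to $|u+n(t-t_1)|$. These functions are bounded, so by Lemma 3.2 the integrals converge to their values on the cone. ∎

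## 4. The excess and an integral identity

For a solution of $\Box u=-n$, put
$$k=\nabla^2u-g,\qquad T=\operatorname{tr}k=\partial_tu,\qquad U=2u-|\nabla u|^2.$$
All three vanish for $u=q$ on $\mathcal C$. Direct differentiation and the Bochner formula give
$$\nabla U=-2k(\nabla u,\cdot),\qquad\Box U=2|k|^2+4T.\tag{5}$$
If $\xi(u)$ has compact support, integrating $\operatorname{div}(\xi(u)\nabla u)$ gives
$$\int\big(\xi(u)T-\xi'(u)U\big)\,dV=-\int\big(n\xi(u)+2u\xi'(u)\big)\,dV.\tag{6}$$

Define the scale-invariant *excess*
$$E(r)=\delta(r)^2+r^{-n}\iint_{P_r}R+\inf_u\ r^{-n-2}\iint_{P_r}\big(|k|^2+r^{-4}U^2\big).$$
The infimum is over solutions of $\Box u=-n$ on $P_r$ with $|u|\le5nr^2$.

**Lemma 4.1.** *Along every neck sequence, $E(1)\to0$.*

*Proof.* Clearly $\delta(1)\to0$. By Lemma 3.2, $\iint_{P_1}R=\operatorname{Vol}_{-1}\Omega_1-\operatorname{Vol}_0\Omega_1\to0$.

Approximate $q+nt$ on $P_2$ by Lemma 3.3(2) and subtract $nt$. For the resulting $u$, both $k$ and $U$ tend to zero away from the vertex. By Lemmas 3.3(1) and 3.2, the contribution of $\Omega_s$ to $\iint(|k|^2+U^2)$ is at most $Cs^{n-2}$ in the limit. Let $s\to0$. ∎

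For a smooth function $\chi(z)$ of one real variable, define
$$J(\chi)=\int\Big[\chi(u)R+\chi''(u)\big(|\nabla u|^2+2u\big)+2(n-1)\chi'(u)\Big]dV.$$
Let $J^0(\chi)$ be its value for $(\mathcal C,g_e,q)$. The next lemma does not use the equation for $u$.

**Lemma 4.2.** *Let $(g,u)$ be close to $(g_e,q)$ on a fixed annulus. Let $\epsilon=\|h\|_{C^2}+\|u-q\|_{C^1}$ there.*

1. *If $\chi(u)$ and $\chi(q)$ are supported in the annulus, then $J(\chi)-J^0(\chi)=O(\epsilon^2)$.*
2. *Suppose instead that the annulus contains $\{|x|=1\}$, that $\chi=1$ near the values of $u$ and $q$ on $\Omega_1$, and that the rest of the supports lies in the annulus. Then $J(\chi)-J^0(\chi)=\int_{\Omega_1}R-m(1)+O(\epsilon^2)$.*

*Proof.* We compute the first variation at $(g_e,q)$ and integrate by parts. The coefficient of $u-q$ is
$$4q\chi'''+2n\chi''-2\operatorname{div}(\chi''\nabla q)=0.$$
The linearization of $R$ is $\operatorname{div}(\operatorname{div}h-d\operatorname{tr}h)$. So the coefficient of $h$ is
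$$\nabla^2(\chi(q))-\Delta(\chi(q))\,g_e-\chi''\,dq\otimes dq+\big(2q\chi''+(n-1)\chi'\big)g_e=0.$$
This proves part 1. For part 2, make the same computation on $\{|x|\ge1\}$. The only boundary term is $-m(1)$. ∎

Introduce the operators
$$\mathcal L=2z\partial_z^2+n\partial_z,\qquad\mathcal D=2z\partial_z^2+(n-2)\partial_z .$$
The operator $\mathcal L$ is the radial Euclidean Laplacian in the variable $z=q$. Primes denote $z$-derivatives.

**Lemma 4.3.** *Let $\Box u=-n$, and suppose $\Psi(u,t)$ has compact support in space-time. Then*
$$\begin{aligned}\int J(\mathcal D\Psi-\Psi_t)\,dt&+\iint(\Psi_t+\mathcal L\Psi)R+2\iint\Psi''|k|^2\\&=\iint U\big(\Psi''R-2\Psi'''T+\Psi''''U\big),\end{aligned}\tag{7}$$
*where $\Psi$ and its derivatives are evaluated at $(u,t)$.*

*Proof.* For a function $\psi(z)$, put
$$F=4z\psi'+2(n-1)\psi,\qquad I(\psi)=\int\big(F(u)-\psi'(u)U\big)\,dV.$$
Then $J(\chi)=\int\chi R+I(\chi')$. We differentiate $I(\psi)$ in time, using (5), $\partial_tu=T$, and
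$$\int\psi'\Delta U=\int U\big[\psi''(n+T)+\psi'''(2u-U)\big].$$
The result is
$$\frac d{dt}I(\psi)=\int\Big[(F'-4\psi')T-(n\psi''+2u\psi''')U-FR-2\psi'|k|^2\Big]+N,$$
where $N=\int U(\psi'R-2\psi''T+\psi'''U)$.

Let $\chi=2z\psi'+(n-2)\psi$ and $\xi=2\chi'-2\psi'$. Then
$$F'-4\psi'=\xi,\qquad n\psi''+2z\psi'''=\xi'-\chi'',\qquad n\xi+2z\xi'=4z\chi''+2(n-1)\chi'.$$
By (6), the first two terms in the bracket integrate to $-I(\chi')$. Since $F-\chi=2z\psi'+n\psi$, we obtain
$$\frac d{dt}I(\psi)=-J(\chi)-\int(2u\psi'+n\psi)R-2\int\psi'|k|^2+N.$$
Now take $\psi=\Psi'(\cdot,t)$, so that $\chi=\mathcal D\Psi$. The explicit time dependence adds the term $I(\Psi_t')=J(\Psi_t)-\int\Psi_tR$. Integrate in $t$. ∎

## 5. The blow-up argument

**Proposition 5.1.** *Let $0<\beta<n$. Consider a neck sequence and positive numbers $\lambda=\lambda_i\to0$ such that $b\ge\lambda^{-2}$ and*
$$E(s)\le\lambda^2\max(s,s^{-\beta})\quad\text{for all }s\in[a,b].\tag{8}$$
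*Let $m_t$ denote the mass integral of $g(t)$. Then*
$$E(1)+\sup_{|x|=1,\,-1\le t\le0}R+|m_0(1)|=o(\lambda^2).$$

It suffices to prove this along a subsequence, so we pass to subsequences freely.

We will use a removability fact. For $n\ge4$, a Euclidean caloric function defined for $x\neq0$ that is locally $L^2$ across the axis $\{x=0\}$ extends smoothly. To see this, test the equation with cutoffs vanishing on $B_\epsilon$. Their Laplacians are supported in $B_{2\epsilon}$ and bounded in $L^2(\mathbb R^n)$, so the error terms tend to zero.

### Step 1. Away from the vertex, the curvature is $o(\lambda)$

By (8), $\mathrm{Rm}=O(\lambda)$ locally on $\{|t|\le|x|^2\}$. Testing $\Box R=2|\mathrm{Ric}|^2$ with cutoffs and using (8) gives $\mathrm{Ric}=O(\lambda)$ in $L^2_{\rm loc}(\mathcal C^*\times(-\infty,0))$.

The Ricci tensor satisfies a linear parabolic system. Hence $\mathrm{Ric}/\lambda$ is locally bounded, with derivatives, on $\mathcal C^*\times(-\infty,0]$. Integrating
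$$\partial_t\mathrm{Rm}=\nabla^2\mathrm{Ric}+\mathrm{Rm}*\mathrm{Ric}\qquad\text{(schematically)}\tag{9}$$
gives the same for $\mathrm{Rm}/\lambda$. Interior estimates for $\Box R=2|\mathrm{Ric}|^2$ give the same for $R/\lambda^2$.

Lift to $\mathbb R^n\setminus\{0\}$ and take limits, with derivatives:
$$\mathrm{Rm}/\lambda\to W,\qquad \mathrm{Ric}/\lambda\to S,\qquad R/\lambda^2\to R_\infty\ge0.$$
The components of $W$ and $S$ are caloric, and $\Box R_\infty=2|S|^2$. For $s\ge1$, the integral of $R_\infty$ over $B_s\times[-s^2,0]$ is at most $Cs^{n+1}$.

Let $\phi\ge0$ be a cutoff with compact support in $\mathbb R^n\times(-\infty,0)$ that is independent of $x$ near the axis. Test $\Box R_\infty=2|S|^2$ against $\phi\cdot(1-(\epsilon/|x|)^{n-2})_+$. The second factor is subharmonic, so letting $\epsilon\to0$ gives
$$2\iint|S|^2\phi\le\iint R_\infty(|\phi_t|+|\Delta\phi|).$$
Thus $S$ extends smoothly across the axis for $t<0$. With $\phi$ at scale $s\ge1$, interior estimates give $|S|\le Cs^{-3/2}$ on $B_s\times\{-s^2\}$. By (8), the same bound holds on $\partial B_s\times[-s^2,0]$. The maximum principle, with $s\to\infty$, gives $S=0$.

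By (9), $W$ is independent of time. So its components are harmonic. By (8), they decay at infinity and are $O(|x|^{-2-\beta/2})$ at $0$. Their expansions therefore contain only terms of degree $2-n-l$ with $l<4-n/2\le2$.

Consequently each two-form $\omega=W(\cdot,\cdot,e_a,e_b)$ equals $P(\partial)|x|^{2-n}$, for a polynomial $P$ of degree at most one with values in two-forms. The Bianchi identities and $S=0$ show that $\omega$ is closed and coclosed. A constant coefficient operator annihilates $|x|^{2-n}$ on $\mathbb R^n\setminus\{0\}$ exactly when its symbol is divisible by $|\xi|^2$. So
$$\xi\wedge P(\xi)=|\xi|^2\alpha_3,\qquad\iota_\xi P(\xi)=|\xi|^2\alpha_1$$
for constant forms $\alpha_3,\alpha_1$ of degrees $3$ and $1$. Then $\xi\wedge\alpha_3=0$ and $\iota_\xi\alpha_1=0$ for all $\xi$. As $n\ge4$, both forms vanish. Hence $|\xi|^2P=\xi\wedge\iota_\xi P+\iota_\xi(\xi\wedge P)=0$, and $W=0$.

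Using (1) and $\partial_th=-2\mathrm{Ric}$, we conclude that
$$\delta(1)=o(\lambda),\qquad h=o(\lambda)\ \text{ in }C^{10}_{\rm loc}(\mathcal C^*\times(-\infty,0]).\tag{10}$$

### Step 2. Choice of potentials

**Claim.** *For each $L\in2^{\mathbb Z}$ there is a solution $u=u^L$ of $\Box u=-n$ on $P_{2L}$ with the following properties.*

- **(P1)** *$u$ and $\nabla u$ are uniformly bounded, $\|k\|_{L^2(P_{2L})}=O(\lambda)$, and $u-q=o(\lambda)$ in $C^3_{\rm loc}(P^*_{2L})$.*
- **(P2)** *If $L\le1$, then $\limsup\lambda^{-2}\iint_{P_L}|k|^2\le CL^{n+2-\beta}$, with $C$ independent of $L$.*
- **(P3)** *$\sup_{P_L}|U|\to0$ and $\|U\|_{L^2(P_L)}=o(\lambda)$.*
- **(P4)** *If $L'\ge L$, then $\|\nabla^2(u^L-u^{L'})\|_{L^2(P_L)}=o(\lambda)$.*

Choose a competitor $\tilde u$ in the definition of $E(4L)$ whose value is at most twice the bound (8). Its gradient is bounded on smaller cylinders by Lemma 3.3(1).

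Since $\Gamma\ne1$ acts freely, an annulus of $\mathcal C$ has no nonzero parallel one-form. Hence $\|\alpha\|_{L^2}\le C\|\nabla\alpha\|_{L^2}$ for one-forms on it, and this persists for $C^1$-close metrics. By (10), $\nabla^2(\tilde u-q)=\tilde k+o(\lambda)$. So $\nabla(\tilde u-q)=O(\lambda)$ in $L^2_{\rm loc}(P^*_{4L})$. The identity
$$\tilde U-(2q-|\nabla q|^2)=2(\tilde u-q)-\langle\nabla(\tilde u+q),\nabla(\tilde u-q)\rangle$$
gives the same bound for $\tilde u-q$.

Also $\Box(\tilde u-q)=o(\lambda)$, with derivatives. So $(\tilde u-q)/\lambda$ subconverges in $C^3_{\rm loc}(P^*_{4L})$ to a caloric function $\bar v$. By Fatou's lemma, $\nabla^2\bar v\in L^2$, so $\nabla^2\bar v$ extends smoothly across the axis. Then $\bar v$ is locally bounded and extends as well.

Approximate $\bar v$ on $P_{3L}$ by caloric functions $v$ as in Lemma 3.3(2), and set $u=\tilde u-\lambda v$. This gives (P1). Away from the vertex $k=o(\lambda)$. By Lemma 3.3(1), the correction $\lambda\nabla^2v$ has energy at most $Cs^{n-2}\lambda^2$ over $\Omega_s$. Letting $s\to0$, we see that (P2) follows from the choice of $\tilde u$.

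Away from the vertex $U=o(\lambda)$, and Lemma 3.3(3) then gives $\sup_{P_L}|U|\to0$. By (2), (5) and (8),
$$\int_{-L^2}^0\int_{\Omega_s}U^2\le Cs^2\iint_{P_L}(|k|^2+R)+o(\lambda^2)\le Cs^2\lambda^2+o(\lambda^2).$$
Letting $s\to0$ proves (P3).

The same argument with $\phi=|\nabla(u^L-u^{L'})|$ in (2) shows that this gradient is $o(\lambda)$ in $L^2(P_{3L/2})$. Since $u^L-u^{L'}$ is caloric, (4) gives (P4). This proves the claim.

### Step 3. The limit identity

By (P1) and (P4), there is a single locally finite measure $\sigma\ge0$ on $(-\infty,0]$ such that, for every $L$,
$$\lambda^{-2}\Big(\int_{\Omega_L}|\nabla^2u^L-g|^2\,dV\Big)dt\rightharpoonup\sigma\quad\text{on }(-L^2,0].$$
By (P2),
$$\sigma((-L^2,0])\le CL^{n+2-\beta}\quad\text{for }L\le1.\tag{11}$$

Set $q=0$ on $\Omega_a$. Lemma 3.3(3) shows that $\sup_{P_L}|u^L-q|\to0$. Push the measures $\lambda^{-2}R\,dV\,dt$ forward under $(q,t)$. By (8), they subconverge to a locally finite measure $\mu\ge0$ on $[0,\infty)\times(-\infty,0]$. Let $\kappa$ be the restriction of $\mu$ to $\{z=0,\ t<0\}$.

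Fix $L$ and put $u=u^L$. A *test function* is a smooth function on $\mathbb R\times(-L^2,0)$ that vanishes for $z\ge L^2/4$ and for $t$ outside a compact interval. For a test function $\theta$, compute $J(\theta)$ over $\Omega_L$ and put
$$Z(\theta)=\lim\lambda^{-2}\int\big(J(\theta)-J^0(\theta)\big)\,dt$$
whenever the limit exists. Call $\theta$ *exterior* if it vanishes for $z\le z_0$, for some $z_0>0$. Lemma 4.2(1), (10) and (P1) show that $Z(\theta)=0$ for exterior $\theta$.

The right side of (7) is $o(\lambda^2)$, by (P1), (P3) and (8). On the cone, (7) reads $\int J^0(\mathcal D\Psi-\Psi_t)\,dt=0$. The density $\lambda^{-2}|k|^2$ concentrates where $u\to0$. Hence, for every test function $\Psi$, the following limit exists:
$$Z(\mathcal D\Psi-\Psi_t)=-\int(\Psi_t+\mathcal L\Psi)\,d\mu-2\int\Psi''(0,t)\,d\sigma.\tag{12}$$
In particular, $\int(\Psi_t+\mathcal L\Psi)\,d\mu=0$ for exterior $\Psi$.

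Fix a cutoff $\zeta(z)$ equal to $1$ for $z\le L^2/8$ and to $0$ for $z\ge L^2/4$. We claim that
$$\Psi(0,\cdot)=0\quad\Longrightarrow\quad\int(\Psi_t+\mathcal L\Psi)\,d\mu=n\int\Psi'(0,t)\,d\kappa.\tag{13}$$
Indeed, replacing $\Psi$ by $\Psi\zeta(z/\epsilon)$ does not change the left side. Since $\Psi=O(z)$, the new integrand is bounded on $\{z\ge0\}$ uniformly in $\epsilon$. It tends pointwise to $n\Psi'(0,t)\mathbf 1_{\{z=0\}}$, which proves (13).

### Step 4. Computing $Z$

Let $\mathcal G$ be the Gevrey class of functions $\eta\in C_c^\infty(-L^2,0)$ with $|\eta^{(l)}|\le C_\eta^{l+1}(l!)^{3/2}$ for all $l$. It is closed under differentiation and contains nonnegative bump functions with arbitrarily small support. By convolution, its nonnegative elements are dense among the nonnegative elements of $C_c^\infty(-L^2,0)$.

Define a right inverse $G$ of $\mathcal D$ on power series by
$$Gz^{j-1}=\frac{z^j}{j(2j+n-4)}\qquad(j\ge1).$$
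Let $\chi=\sum\chi_jz^j$ be entire with $\chi(0)=0$. For complex $z$ we have $|G^l\chi(z)|\le|z|^l(l!)^{-2}\sum|\chi_j||z|^j$. So for $\eta\in\mathcal G$ the series
$$\Psi=\zeta(z)\sum_{l\ge0}\eta^{(l)}(t)\,G^{l+1}\chi(z)$$
converges with all derivatives and defines a test function.

The series for $\mathcal D\Psi-\Psi_t$ telescopes, so this function differs from $\eta\chi\zeta$ by an exterior function. Also $\Psi(0,t)=\Psi'(0,t)=0$ and $\Psi''(0,t)=\eta(t)\chi'(0)/n$. Therefore (12) and (13) give
$$Z(\eta\chi\zeta)=-\frac2n\chi'(0)\int\eta\,d\sigma.\tag{14}$$

Next take $\Psi=\eta z\zeta$. Up to an exterior function, $\mathcal D\Psi-\Psi_t=(n-2)\eta\zeta-\dot\eta z\zeta$. By (12), (13) and (14), the limit $Z(\eta\zeta)$ exists, and
$$-\frac2n\int\dot\eta\,d\sigma=(n-2)Z(\eta\zeta)+n\int\eta\,d\kappa.\tag{15}$$

### Step 5. $Z(\eta\zeta)\ge0$ for $\eta\ge0$

Fix $\tau>0$. For a compactly supported function $\phi$, put $\Theta=(4\pi\tau)^{-n/2}\int\phi^2$. The entropy bound in (B4) and the inequality $\log y\le y-1$ give
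$$\begin{aligned}(4\pi\tau)^{-n/2}\int\Big[\tau(4|\nabla\phi|^2+R\phi^2)-\phi^2\log\phi^2-(n-1)\phi^2\Big]&\ge\Theta\big(1-\log(|\Gamma|\Theta)\big)\\&\ge\frac{1-(|\Gamma|\Theta-1)^2}{|\Gamma|}.\end{aligned}\tag{16}$$
Let $\chi(z)=e^{-z/2\tau}$. When $\phi^2=\chi(u)$, the integrand on the left is $\tau$ times that of $J(\chi)$. On the cone with $u=q$, both $\Theta$ and the left side equal $1/|\Gamma|$.

Let $\hat u$ equal $u$ on $\{q\le L^2/3\}$ and $q$ on $\{q\ge L^2/2\}$, interpolating with a fixed cutoff. Apply (16), at each $t\in[-L^2,0]$, to $\chi(\hat u)^{1/2}$ cut off between $|x|=\lambda^{-1}$ and $|x|=2\lambda^{-1}$. The region $|x|\ge\lambda^{-1}$ contributes $O(e^{-c/\lambda^2})$, both on $M$ and on the cone.

Split $(1-\zeta)\chi$ into dyadic pieces supported where $|x|\sim2^j$. By Lemma 4.2(1) and (10), each fixed piece contributes $o(\lambda^2)$ to $J-J^0$ and $o(\lambda)$ to $\Theta-1/|\Gamma|$.

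For large $j$ with $2^j\le4/\lambda$, (8) gives $\delta^*(2^j)^2\le C2^j\lambda^2$. By (1) and the rescaled Lemma 4.2(1), the two contributions are then at most $C\lambda^2e^{-c4^j}$ and $C\lambda e^{-c4^j}$. So the sums over $j$ are $o(\lambda^2)$ and $o(\lambda)$ respectively. Thus (16) gives, uniformly in $t$,
$$J(\chi\zeta)-J^0(\chi\zeta)\ge-CY(t)^2-o(\lambda^2),\tag{17}$$
where
$$Y(t)=\int_{\Omega_L}(\chi\zeta)(u)\,dV_t-\int_{\mathcal C}(\chi\zeta)(q)\,dx .$$

To estimate $Y$, solve $2z\xi'+n\xi=\chi$ by a power series. Then $\chi\zeta$ differs from $2z(\xi\zeta)'+n\xi\zeta$ by a function with compact support in $(0,\infty)$, which contributes $o(\lambda)$ to $Y$. Applying (6) to $\xi\zeta$, on $M$ and on the cone, gives
$$|Y(t)|\le C\int_{\Omega_L}(|k|+|U|)\,dV_t+o(\lambda).$$
Now $\int_{\Omega_s}|k|\le Cs^{n/2}\|k\|_{L^2(\Omega_s)}$, and $k=o(\lambda)$ outside $\Omega_s$. Using (P1) and (P3) and letting $s\to0$, we get $\int Y^2dt=o(\lambda^2)$.

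Multiply (17) by a nonnegative $\eta\in\mathcal G$ and integrate. Applying (14) to $\chi-1$, we find
$$0\le Z(\eta\chi\zeta)=Z(\eta\zeta)+\frac1{n\tau}\int\eta\,d\sigma.$$
Letting $\tau\to\infty$ gives $Z(\eta\zeta)\ge0$.

### Step 6. Conclusion

By (15) and Step 5, the distributional derivative of $\sigma$ is nonnegative on $(-L^2,0)$ for every $L$. So $\sigma$ has a nonnegative, nondecreasing density on $(-\infty,0)$. Since $\beta<n$, (11) gives $L^{-2}\sigma((-L^2,0])\to0$ as $L\to0$. Therefore
$$\sigma=0.$$
Both terms on the right of (15) are nonnegative for $\eta\ge0$. Hence $\kappa=0$, and then $Z(\eta\zeta)=0$ for all $\eta\in\mathcal G$.

It follows that $\int(\Psi_t+\mathcal L\Psi)\,d\mu=0$ when $\Psi(0,\cdot)=0$, by (13), and when $\Psi=\eta\zeta$, by (12). By density it holds for all test functions. Thus $\mu$, viewed as a rotationally invariant measure on $\mathbb R^n\times(-\infty,0)$, solves the heat equation. Its mass on $B_s\times(-s^2,0)$ is $O(s^{n+1})$ as $s\to\infty$. Interior estimates bound its density at any fixed point by $C/s$, so $\mu=0$ for $t<0$.

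The measure $\mu$ has no mass on $\{z>0,\ t=0\}$, because $R/\lambda^2$ is locally bounded there. It has no mass at $(0,0)$, because $\iint_{P_s}R\le\lambda^2s^{n-\beta}$ for $s\le1$. Hence $\mu=0$ and $R_\infty=0$.

This gives $\iint_{P_1}R=o(\lambda^2)$ and the asserted pointwise bound for $R$. The potential $u^L$ with $L=2$ is a competitor for $E(1)$. Its value is $o(\lambda^2)$, by $\sigma=0$ and (P3). Together with (10), this proves $E(1)=o(\lambda^2)$.

Finally take $L=4$. Lemma 4.2(2), $Z(\eta\zeta)=0$ and $\mu=0$ give $\int\eta\,m_t(1)\,dt=o(\lambda^2)$. By the contracted Bianchi identity, (10) and $R_\infty=0$,
$$\partial_tm_t(1)=\int_{|x|=1}\partial_rR\,dA+o(\lambda^2)=o(\lambda^2)\quad\text{uniformly on }[-16,0].$$
So $m_0(1)=o(\lambda^2)$. This proves Proposition 5.1. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

By Section 2 and Lemma 3.2, we may assume (a), $\Gamma\ne1$ and $n\ge4$.

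**Uniqueness of the tangent flow.** Suppose $\mathcal T\ne\{\mathcal C\}$, and let $\varepsilon>0$ be small. There is an open neighbourhood $\mathcal U$ of $\mathcal C$ such that every large $r$ with $g^r\in\mathcal U$ is $\varepsilon$-flat. Since $\mathcal T$ is connected, $\mathcal U$ contains a tangent flow $X\ne\mathcal C$.

Let $g^{r_l}\to X$. By the scale invariance of $X$, there are $\Lambda_l\to\infty$ such that all scales in $[r_l/\Lambda_l,\Lambda_lr_l]$ are $\varepsilon$-flat. Take the charts of Lemma 3.1.

Suppose $\delta^*(r_l)\to0$ along a subsequence. By (1), the rescaled metrics then converge to $g_e$ on $A(\frac12,2)\times[-\frac1{100},0]$. By $\varepsilon$-flatness, the conjugate heat kernel is bounded below there at time $-\frac1{200}$. So (B3) and Lemma 2.1 give $X=\mathcal C$, which is false. Hence there is $d>0$ such that, for all large $l$, we have $\delta>d$ at some scale within a factor $100$ of $r_l$.

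Apply this with $\varepsilon=\varepsilon_i\to0$, which gives numbers $d=d_i\to0$. For each $i$, take $l$ very large and rescale the scale just found to $1$. We obtain a neck sequence with $E(1)\ge d^2$, $a\le d^{20}$ and $b\ge d^{-20}$. Lemma 4.1, applied to rescalings of this sequence, shows that $E\to0$ uniformly on $[d^{10},d^{-10}]$.

Choose $s_*$ in this interval at which $E(s)/\max(s,s^{-1})$ is at least half its supremum. Put $\lambda^2=2E(s_*)$. Then $\lambda\to0$, $\lambda^2\ge d^2$ and $\max(s_*,s_*^{-1})\le2d^{-2}$. Moreover,
$$E(ss_*)\le\lambda^2\max(s,s^{-1})\quad\text{for }d^4\le s\le d^{-4}.$$
Rescale by $s_*$ and apply Proposition 5.1 with $\beta=1$. It gives $E(s_*)=o(\lambda^2)$, a contradiction. Hence $\mathcal T=\{\mathcal C\}$.

**The end.** Every large scale $r$ is now $\varepsilon(r)$-flat, with $\varepsilon(r)\to0$. Lemma 3.1 gives a single chart on $\{|x|\ge r_0\}$. Rescaling it by any sequence $r_i\to\infty$ gives a neck sequence.

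The image of $\{|x|\ge r\}$ is complete, hence closed, and $\Omega_r$ is compact. Their union is open and closed, so it is $M$. Thus $M$ has one end. Lemma 4.1 gives $E(r)\to0$ as $r\to\infty$.

**Decay.** Fix $\beta\in(0,n)$ and let $\bar E(r)=\sup_{r'\ge r}E(r')$. After increasing $r_0$, this is bounded. Suppose $r^\beta\bar E(r)$ is unbounded. Choose $\rho_i\to\infty$ such that
$$r^\beta\bar E(r)\le2\rho_i^\beta\bar E(\rho_i)\quad\text{for }r_0\le r\le\rho_i,$$
and choose $r_i\ge\rho_i$ with $E(r_i)\ge\bar E(\rho_i)/2$. Then
$$E(sr_i)\le4E(r_i)\max(1,s^{-\beta})\quad\text{whenever }sr_i\ge r_0 .$$
Proposition 5.1 with $\lambda^2=4E(r_i)$ gives a contradiction. Therefore
$$E(r)\le C_\beta r^{-\beta}.\tag{18}$$
Since $\delta^2\le E$, (1) gives the stated decay of $g(0)-g_e$.

**Scalar curvature and mass.** Apply Proposition 5.1 to an arbitrary sequence $r_i\to\infty$, with $\lambda^2=C_\beta r_i^{-\beta}$. Undoing the scaling gives
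$$R(x,t)\le C|x|^{-2-\beta}\quad\text{for }-|x|^2\le t\le0,\qquad m_0(r)=O(r^{n-2-\beta}).\tag{19}$$
Taking $\beta>n-2$ shows that $R_{g(0)}$ is integrable and that $g(0)$ has mass zero.

For $t_1<0$, apply the same argument to the flow restricted to $(-\infty,t_1]$. It has the same tangent flows by (B2). ∎

### Proof of Theorem 2

Suppose $R$ vanishes at one point of space-time. By the strong maximum principle the flow is Ricci-flat up to that time. By uniqueness [CZ] it is then static. So a nonstatic flow has $R>0$ everywhere.

**Part 1.** By Theorem 1, $g(0)$ is ALE of order greater than $\frac{n-2}2$, and $R\ge0$ is integrable. Witten's argument therefore applies [Wi, Na, Da]. It shows that a $\Gamma$-invariant constant spinor $\psi_0\ne0$ is the limit at infinity of a harmonic spinor $\psi$ with
$$\int_M(4|\nabla\psi|^2+R|\psi|^2)\,dV=\operatorname{mass}(g(0))\,|\psi_0|^2 .$$
The mass is zero, so $\psi$ is parallel and $R=0$. In dimension four, a nonzero parallel spinor gives a hyperkähler structure.

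**Part 2.** Let $n=2\ell$. The Hein–LeBrun mass formula [HL] shows that an ALE Kähler metric of mass zero satisfies
$$\int_MR\,dV=\frac{4\pi}{(\ell-1)!}\big\langle\clubsuit c_1,[\omega]^{\ell-1}\big\rangle,$$
where $\clubsuit c_1$ is the compactly supported lift of the first Chern class. The class $[\omega(t)]$ is affine in $t$. So $\Pi(t)=\int_MR\,dV_t$ is a polynomial, and it is nonnegative for $t\le0$.

Choose $\beta\in(n-2,n)$. Using (18) on $\Omega_r$ and (19) outside it, we get
$$\int_{-r^2}^0\Pi(t)\,dt\le Cr^{n-\beta}=o(r^2)\quad\text{as }r\to\infty.$$
Hence $\Pi=0$, so $R=0$.

**Part 3.** Suppose the flow is not static, so that $R>0$. Solve $\frac{4(n-1)}{n-2}\Delta\phi=R\phi$ on $(M,g(t))$, with $\phi>0$ and $\phi\to1$ at infinity. This is possible by standard weighted elliptic theory, since $R\ge0$ and $R=O(|x|^{-n-1})$. The metric $\phi^{4/(n-2)}g(t)$ is ALE and scalar-flat. Its mass is
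$$\operatorname{mass}(g(t))-\int_MR\phi\,dV=-\int_MR\phi\,dV<0.\qquad∎$$
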